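# Pareto-optimal language generation without sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charikar and Pabbaraju proved that every countable collection of languages has a non-uniform generator whose generation times are Pareto-optimal on any prescribed finite prefix. Their proof, as repaired by Li and Zhang, maintains an invariant through an insertion sort and then analyzes a greedy scan of the sorted list. We replace the sort by a one-line recursion and the scan by a single intersection. The upper and lower bounds then take one paragraph each and need no lemmas. The generation-time bounds are exactly the original ones. The same argument covers noisy and representative generation.

## 1. The theorem and its history

Let $U$ be a countably infinite set of strings, listed in a fixed order. A *collection* is a sequence $L_1,L_2,\ldots$ of infinite subsets of $U$, with repetitions allowed. For a finite collection, ignore the missing indices throughout.

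An *enumeration* of $L_i$ is a sequence $x_1,x_2,\ldots$ whose set of terms is $L_i$. Put $S_t=\{x_1,\ldots,x_t\}$. At time $t$, a *generator* $G$ reads $x_1,\ldots,x_t$ and outputs a string.

The *generation time* $\tau_G(i)$ is the least $s\ge1$ such that, on every enumeration of $L_i$, the output lies in $L_i\setminus S_t$ whenever $|S_t|\ge s$. It is $\infty$ if there is no such $s$. The generator is *non-uniform* if every $\tau_G(i)$ is finite.

**Theorem 1** (Charikar and Pabbaraju [CP26]). *For every collection there are integers $m_1,m_2,\ldots\ge0$, with $m_i$ explicitly determined by $L_1,\ldots,L_i$, such that the following hold.*

**(A) Upper bound.** *Let $f:\mathbb N\to\mathbb N$ be nondecreasing and unbounded, and let $g(i)=\min\{t:f(t)\ge i\}$. There is a generator $G$ with*
$$\tau_G(i)\le\max\{g(i),\,m_i+1\}\quad\text{for all } i.$$

**(B) Lower bound.** *If a generator $H$ has $\tau_H(i)<m_i+1$, then $\tau_H(j)>m_j+1$ for some $j<i$.*

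**(C) Almost Pareto-optimality.** *For every $n<\infty$ there is a non-uniform generator $G$ with the following property. If a generator $H$ has $\tau_H(i)<\tau_G(i)$ for some $i\le n$, then $\tau_H(j)>\tau_G(j)$ for some $j<i$.*

**(D) Exact Pareto-optimality.** *If $\{j:m_j<t\}$ is finite for every $t$, then* (C) *also holds with $n=\infty$.*

Part (C) gives the main theorem of [CP26], their Theorem 1, which asks only for $j\le n$. Parts (A), (B) and (D) are the quantitative results that accompany it in their Section 3.

### Previous work

The model is due to Kleinberg and Mullainathan [KM24]. Li, Raman and Tewari [LRT25] and Charikar and Pabbaraju [CP25] independently showed that every countable collection has a non-uniform generator. The proof of Theorem 1 in [CP26] has five steps.

1. An insertion sort reorders the languages. It recomputes a largest finite intersection at each swap, and stores a score $m^\star(L_i)$ and a witness subcollection for each language.
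2. Because the list is sorted, the other members of each witness have smaller scores.
3. An adversary argument on the witness gives (B).
4. An induction over later insertions and their swaps is used to show that each stored witness remains a maximizer (Claim 7 in the published version).
5. The generator scans the sorted list and keeps each consistent language that leaves the running intersection infinite. Step 4 shows that the target is kept, which gives (A) (their Theorem 8).

While formalizing this proof, Li and Zhang [LZ26, §4.1 and Appendix A.2] found that Claim 7 fails as stated, already for two disjoint languages. They repaired the proof with a numerical invariant that is preserved by each insertion, keeping the sort and the scan. Theirs is the simplest complete proof that I know of.

### What is new

The theorem is not new. The contribution is the recursion (1) below and the resulting proof, which **eliminates steps 1, 2 and 4 and the scan in step 5**. There is no reordering and no invariant to maintain.

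Section 2 is the entire proof and uses no outside result. The later sections are supplements that it does not depend on. Section 3 checks that $m_i=m^\star(L_i)$, so nothing is lost quantitatively. Section 4 obtains the noisy and representative theorems, for which [CP26] repeats the five steps twice more.

Two ideas are borrowed. The adversary who presents a whole finite intersection is that of step 3, and goes back to the closure-dimension lower bound of [LRT25]. Generating from an intersection of consistent languages comes from [KM24, LRT25]. Also related is the work of Li, Han, Jiang and Gao [LHJG26], who intersect all "active" languages and argue through the largest active index. They do so for ordinary generation in the limit, where the time may depend on the enumeration.

## 2. The proof

For a finite set $F$ of indices, let $L_F=\bigcap_{j\in F}L_j$, with $L_\varnothing=U$. Let $d(F)=|L_F|$ if $L_F$ is finite, and $d(F)=0$ otherwise. Define recursively

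$$\boxed{\,m_i=\max\bigl\{\,d(F)\;:\;\max F=i,\ \text{ and } m_j<d(F)\text{ for all }j\in F\setminus\{i\}\,\bigr\}.\,}\tag{1}$$

Only finitely many sets $F$ qualify, and $F=\{i\}$ always does. So $m_i$ is a well-defined nonnegative integer.

**Proof of (A).** At time $t$, the generator forms
$$F=\{\,j\le f(t)\;:\;S_t\subseteq L_j\ \text{ and }\ m_j<|S_t|\,\}$$
and outputs the first string of $L_F\setminus S_t$.

Such a string exists because $L_F$ is infinite. Indeed, suppose that $L_F$ is finite. Then $F\ne\varnothing$, and $d(F)\ge|S_t|>m_j$ for every $j\in F$. So $F$ qualifies in (1) for the index $k=\max F$, which gives the contradiction $m_k\ge d(F)>m_k$.

Now let the input enumerate $L_i$, and let $|S_t|\ge\max\{g(i),m_i+1\}$. Since $t\ge|S_t|\ge g(i)$, we have $i\le f(t)$. Hence $i\in F$, and the output lies in $L_i\setminus S_t$. ∎

**Proof of (B).** Suppose that $\tau_H(i)\le m_i$ and that $\tau_H(j)\le m_j+1$ for all $j<i$. Let $F$ attain the maximum in (1). Since $m_i\ge\tau_H(i)\ge1$, the set $L_F$ has exactly $m_i$ elements. Every $j\in F\setminus\{i\}$ has $m_j+1\le m_i$, so $\tau_H(j)\le m_i$ for all $j\in F$.

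Present the $m_i$ strings of $L_F$ to $H$. For each $j\in F$, this input begins an enumeration of $L_j$, so the last output lies in $L_j\setminus L_F$. That output is therefore both inside and outside $L_F$, a contradiction. ∎

**Proof of (C) and (D).** For (C), take $f(t)=\max\{n,t\}$. For (D), take $f(t)=\max(\{t\}\cup\{j:m_j<t\})$. In both cases $f(m_i+1)\ge i$ for all $i\le n$, so $g(i)\le m_i+1$. Thus (A) gives a non-uniform generator $G$ with $\tau_G(i)\le m_i+1$ for all $i\le n$. If $\tau_H(i)<\tau_G(i)$ for such an $i$, then (B) gives $j<i$ with $\tau_H(j)>m_j+1\ge\tau_G(j)$. ∎

This completes the proof of Theorem 1.

**Remarks.**

1. Applying (B) with $H=G$ shows that the generator in (C) has $\tau_G(i)=m_i+1$ exactly, for all $i\le n$. So (1) gives each language in turn the earliest generation time compatible with the times already promised.
2. The construction is an algorithm under the same access to the collection as in [CP26]. It needs membership tests and the cardinalities of intersections of finitely many languages. Once $m_1,\ldots,m_{f(t)}$ are known, step $t$ uses only membership tests.
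3. The bare existence of a generator that is Pareto-optimal on the first $n$ languages can also be seen by minimizing $\tau_G(1)+\dots+\tau_G(n)$ over all non-uniform generators. That argument presupposes that a non-uniform generator exists, and it identifies neither the generator nor its times. The proof above supplies all three.

## 3. The numbers are the original ones

In our notation, the insertion sort of [CP26] works as follows. Suppose that $1,\ldots,i-1$ have been placed in a list and given scores. Append $i$ on the right, and repeat these two steps.

- Let $c$ be the maximum of $d(F)$ over all sets $F$ consisting of $i$ and zero or more indices to its left.
- If $i$ is first, or $c$ exceeds the score of its left neighbour, stop and give $i$ the score $m^\star(L_i)=c$. Otherwise swap $i$ with that neighbour.

**Proposition 2.** *For every $i$, $m^\star(L_i)=m_i$. This holds for any nonnegative integer-valued function $d$ that is used in both the procedure and* (1).

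*Proof.* We show by induction that the scores are the numbers $m_j$ and are nondecreasing along the list. Let the list before inserting $i$ be $j_1,\ldots,j_{i-1}$. Put $a_0=-1$ and $a_k=m_{j_k}$ for $1\le k<i$. For $0\le k<i$, put
$$c_k=\max\bigl\{d(F): i\in F\subseteq\{i,j_1,\ldots,j_k\}\bigr\}.$$
Both sequences are nondecreasing. The procedure finds the largest $k$ with $c_k>a_k$, puts $i$ after the first $k$ entries, and gives it the score $c_k$.

A set attaining $c_k$ qualifies in (1), because its members $j\neq i$ have $m_j\le a_k<c_k$. So $c_k\le m_i$.

Conversely, let $F$ attain the maximum in (1). Let $p$ be the last position occupied by a member of $F\setminus\{i\}$, or $0$ if there is none. Then $c_p\ge m_i>a_p$. Hence $k\ge p$, and $c_k\ge c_p\ge m_i$.

Finally, the list stays sorted: $a_k<c_k$, and if $k<i-1$ then $c_k\le c_{k+1}\le a_{k+1}$. ∎

## 4. Noisy and representative generation

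Only the function $d$ has to change. We first recall the two models.

**Noisy generation** [RR25]. A target is a language together with a noise level. List all such pairs in one sequence, and relabel them $(L_1,r_1),(L_2,r_2),\ldots$. Any order will do, and [CP26] uses the diagonal order. An enumeration of target $j$ lists all of $L_j$ and has at most $r_j$ entries outside $L_j$.

- A finite set $S$ *fits* $j$ if $|S\setminus L_j|\le r_j$.
- On the sample $S$, every string is a *permitted* output.
- An output is *correct for $j$* if it lies in $L_j\setminus S$.

**Representative generation** [PRR25]. Fix a partition of $U$ into groups $A_1,\ldots,A_K$, and fix $\alpha\in(0,1]$. Enumerations are as in Section 1.

- A finite set $S$ *fits* $j$ if $S\subseteq L_j$.
- On the sample $S$, a *permitted* output is a distribution that gives each group $A_k$ a mass within $\alpha$ of $|S\cap A_k|/|S|$.
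- An output is *correct for $j$* if it is supported on $L_j\setminus S$.

The assumption $\alpha>0$, also used in the proof in [CP26], is necessary. With $\alpha=0$, a language having exactly one string in some group cannot be generated once that string appears.

In both models, a generator must always give a permitted output. As before, $\tau_G(j)$ is the least $s\ge1$ such that, on every enumeration of target $j$, the output is correct for $j$ whenever $|S_t|\ge s$. Every sample from an enumeration of $j$ fits $j$. Conversely, a set that fits $j$, listed without repetition, begins an enumeration of $j$.

Call a nonempty finite set $S$ a *trap for $F$* if it fits every $j\in F$, but no permitted output on $S$ is correct for all $j\in F$. Some output is always permitted, so $F=\varnothing$ has no traps. Let $d(F)$ be the largest size of a trap for $F$, or $0$ if there is none. In the basic model the only possible trap is $L_F$, so this extends the earlier definition.

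**Theorem 3** ([CP26, §§4–5]). *In both models $d(F)$ is finite for every finite $F$, and* (A)–(D) *hold with $m_i$ defined by* (1).

*Proof.* Let $F$ be finite and nonempty. In the noisy model, a trap $S$ contains $L_F$. So $L_F$ is finite, and $|S|\le|L_F|+\sum_{j\in F}r_j$.

In the representative model, let $P$ be the union of those sets $A_k\cap L_F$ that are finite. Let $S\subseteq L_F$ be finite with $|S|>|P|/\alpha$. Then $S\not\subseteq P$, so $L_F$ is infinite. Start with the uniform distribution on $S$. Move the mass of each $x\in S\setminus P$ to a string of $L_F\setminus S$ in the same group. Move the mass of $S\cap P$ to any string of $L_F\setminus S$. No group's mass changes by more than $|P|/|S|<\alpha$, so $S$ is not a trap. Thus $d(F)\le|P|/\alpha$.

For (A), let $F=\{j\le f(t): S_t\text{ fits }j\text{ and }m_j<|S_t|\}$. If $S_t$ were a trap for $F$, then $d(F)\ge|S_t|>m_j$ for all $j\in F$, contradicting (1) at the index $\max F$. So the generator can give a permitted output that is correct for all $j\in F$. The true target $i$ belongs to $F$ once $|S_t|\ge\max\{g(i),m_i+1\}$.

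For (B), argue by contradiction as before, and let $F$ attain the maximum in (1). Then $1\le\tau_H(j)\le m_i=d(F)$ for all $j\in F$. Present a trap for $F$ of size $m_i$. The output of $H$ must be permitted and correct for all $j\in F$, which is impossible.

The deduction of (C) and (D) is unchanged. ∎

**The numbers again agree with [CP26].** Their two procedures are the one in Section 3, with $d(F)$ taken to be the largest size of a finite set $T$ of the following kind. By Proposition 2, it suffices to compare these sets with traps.

- *Noisy case.* They require that $T$ fit every $j\in F$ and that $L_F$ be finite. Every trap is such a set. For every such $T$, the set $T\cup L_F$ is a trap unless it is empty. So the largest sizes agree.
- *Representative case.* Let $T\subseteq L_F$ be nonempty, let $e_k=|T\cap A_k|/|T|$, and let $B$ index the groups disjoint from $L_F\setminus T$. They require that $e_k>\alpha$ for some $k\in B$, or that $\sum_{k\in B}e_k>\alpha(K-|B|)$. This says exactly that $T$ is a trap. An output correct for all of $F$ must move all the mass of the groups in $B$ to the other $K-|B|$ groups, and either inequality makes this impermissible. If neither holds, then $|B|<K$, and spreading that mass evenly over the other groups gives a permitted output that is correct for all of $F$.
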